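\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ls}{\lambda_{\sharp}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fbi}{(\mathbf{F})_{I}}
\newcommand{\prl}{(\mathbf{P})_{\lambda}}
\newcommand{\gs}{(\mathbf{T})_{\lambda,I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

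\title[Non-uniqueness of plasma equilibria in convex domains]{Non-uniqueness in convex domains for free boundary problems arising in plasma physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convexity of the domain does not imply uniqueness for the plasma problem. For every superlinear exponent $1<p<\frac{N}{N-2}$ and every sufficiently slender domain in $\R^N$, $N\geq2$, the free boundary appears through a first order transition. At the positivity threshold two minimizers of the free energy coexist: in one the plasma fills the domain, in the other it occupies a small fraction of it. No minimizer has zero boundary value, contrary to the usual statement of the threshold theorem. We also find the threshold up to a vanishing relative error, and obtain three solutions for a long range of currents. For Temam's model $p=1$ with the toroidal Grad--Shafranov operator, we construct analytic, strictly convex cross-sections of arbitrarily large aspect ratio which carry at least $2^k-1$ equilibria and $k$ distinct minimizers, for any given $k$.
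\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\om\subset\R^N$, $N\geq 2$, be a smooth bounded domain, normalized by $|\om|=1$. Fix $p>1$, with $p<\frac{N}{N-2}$ if $N\geq3$. Given a current $I>0$, the plasma problem asks for a function $v$ and a constant $\ga$ such that
$$
\left\{\begin{array}{l}
-\Delta v=(v)_+^p\quad\mbox{in }\om\\[4pt]
-\displaystyle\int_{\pa\om}\frac{\pa v}{\pa\nu}=I\\[8pt]
v=\ga\quad\mbox{on }\pa\om.
\end{array}\right.\qquad\qquad\fbi
$$
The set $\{v>0\}$ is the plasma, and there is a free boundary inside $\om$ exactly when $\ga<0$. Put $q=\frac{p}{p-1}$, $\lm=I^{1/q}$ and $v=\lm^{\frac1{p-1}}(\al+\lm\psi)$. Then $\fbi$ becomes
$$
\left\{\begin{array}{l}
-\Delta\psi=(\al+\lm\psi)_+^p\quad\mbox{in }\om\\[4pt]
\displaystyle\ino(\al+\lm\psi)_+^p=1\\[8pt]
\psi=0\quad\mbox{on }\pa\om,
\end{array}\right.\qquad\qquad\prl
$$
where we allow $\al$, which has the sign of $\ga$, to be any real number.

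Existence goes back to Temam \cite{Te,Te2} and Berestycki--Brezis \cite{BeBr}, and the central question since then has been uniqueness. It is known for small currents \cite{BeBr,BJ2} and in the disk \cite{BSp}; see \cite{BHJY,BJWW} for the structure of the branch of solutions. The classical multiplicity results rely on a narrow neck \cite{Sch}, or on the topology of $\om$ and the critical points of its Robin function \cite{CPY}. This leaves convex domains as the natural setting for uniqueness. Indeed, the Lane--Emden equation, which is the case $\ga=0$, has just been shown to have only one positive solution in convex planar domains \cite{BCDT,CLPZZ}.

The aim of this paper is to prove that convexity does not give uniqueness for the plasma problem. This is so for every $p>1$ as above, and also for $p=1$ once the toroidal geometry of the machine is taken into account.

Let $\cP$ be the set of probability densities in $L^{1+\frac1p}(\om)$ and let $G$ be the Dirichlet Green operator of $-\Delta$. For $\rho\in\cP$ and $\lm\geq0$ we set
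$$
U(\rho)=\ino\rho^{1+\frac1p},\qquad E(\rho)=\frac12\ino\rho\, G[\rho],\qquad
J_\lm(\rho)=\frac{p}{p+1}U(\rho)-\lm E(\rho),
$$
and $\cJ(\lm)=\min_{\cP}J_\lm$. Each minimizer has the form $\rho=(\al+\lm\psi)_+^p$ with $\psi=G[\rho]$, see \cite{BeBr}. We call the resulting pair $(\al,\psi)$ a \emph{variational solution} of $\prl$, whatever the sign of $\al$. We denote by $\Lambda(\om,p+1)$ the largest constant $\Lambda$ such that $\Lambda\|w\|_{p+1}^2\leq\|\nabla w\|_2^2$ on $H^1_0(\om)$.

The appearance of the free boundary is usually described by the following statement. We take it from \cite{BJ1}, where $N=2$ and it is attributed to Bandle--Marcus (see \cite{BM1,BM2}) and Temam \cite{Te2}.

\medskip
{\bf Statement A.} {\it There is $\lm^{**}(\om,p)\in(0,+\infty)$ such that a variational solution has $\al>0$ exactly when $\lm<\lm^{**}(\om,p)$, and has $\al=0$ exactly when $\lm=\lm^{**}(\om,p)$.}
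\medskip

Bartolucci and Jevnikar \cite{BJ1} found a sharp lower bound for the values of $\lm$ at which a solution with $\al=0$ can exist. That bound does not depend on Statement A. We shall see, however, that Statement A can fail at $\lm=\lm^{**}(\om,p)$, and that the threshold need not be attached to a solution with $\al=0$ at all. In slender domains it is governed by a different constant,
$$
\ls(\om,p)=\frac{p}{p+1}\,\inf_{\rho\in\cP}\frac{U(\rho)}{E(\rho)}.
$$
We begin with what is true in every domain.

\begin{theorem}\label{thm1}
There is $\lm^{**}=\lm^{**}(\om,p)\in(0,\ls(\om,p))$ such that all variational solutions have $\al>0$ if $\lm<\lm^{**}$, and $\al<0$ if $\lm>\lm^{**}$. Moreover
\begin{equation}\label{minimax}
\max_{\lm>0}\lm^{\frac{p+1}{p-1}}\cJ(\lm)\leq\frac{p-1}{2(p+1)}\,\Lambda(\om,p+1)^{\frac{p+1}{p-1}},
\end{equation}
and a variational solution with $\al=0$ exists if and only if equality holds in \eqref{minimax}. If the inequality is strict, then at $\lm=\lm^{**}$ there are two variational solutions whose boundary values have opposite signs.
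\end{theorem}

Let $\lm^{(1)}$ be the first Dirichlet eigenvalue of $-\Delta$ and let $\mathbb{D}$ be the ball of unit volume. We measure the slenderness of $\om$ by the Faber--Krahn ratio
$$
\fs=\fs(\om)=\left(\frac{\lm^{(1)}(\om)}{\lm^{(1)}(\mathbb{D})}\right)^{\frac N2}\geq1.
$$
For an ellipse, $\fs$ is comparable to the ratio of the axes. Our first main result is the following.

\begin{theorem}\label{thm2}
There are constants $\fs_0$ and $C$, depending only on $N$ and $p$, such that the following holds in every domain with $\fs(\om)\geq\fs_0$, convex or not.
\begin{itemize}
\item[1.] \emph{(First order transition):} for any $\lm>0$, any variational solution satisfies
$$
\mbox{either}\quad\al\geq1-C\fs^{-\frac{p-1}{p(p+1)}}>0\qquad\mbox{or}\quad\al\leq-C^{-1}\fs^{\frac1p}.
$$
At $\lm=\lm^{**}$ both cases occur, and in the second one the plasma has volume at most $C\fs^{-1}$.
\item[2.] \emph{(Value of the threshold):}
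$$
\big(1-C\fs^{-\frac1p}\big)\,\ls(\om,p)\leq\lm^{**}(\om,p)<\ls(\om,p).
$$
\item[3.] \emph{(Multiplicity):} for $\lm^{**}\leq\lm\leq C^{-1}\fs^{\frac1q}\lm^{**}$, problem $\prl$ has at least three solutions. One of them has $\al>0$ and another has $\al<0$.
\end{itemize}
\end{theorem}

Thus, already in a long ellipse, the minimizing plasma does not leave the wall gradually. It fills the domain, with $\al$ close to its maximal value $1$, until it suddenly collapses onto a small region. In particular Statement A is false for these domains. The closest earlier work we know concerns the mean field equation, formally $p=\infty$. There, long domains are of the ``second kind'' \cite{CLMP}, and thin convex domains carry several solutions for supercritical mass \cite{BdM}.

We turn to the model case $p=1$, on which Theorem \ref{thm2} says nothing, since $\fs_0$ depends on $p$. For $\om\subset\R^2$, no longer of unit area, and smooth positive weights $a,b$, Temam's problem reads
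$$
\left\{\begin{array}{l}
-\operatorname{div}(a\nabla v)=\lm\, b\,(v)_+\quad\mbox{in }\om\\[4pt]
\lm\displaystyle\ino b\,(v)_+=I\\[8pt]
v=\ga\quad\mbox{on }\pa\om.
\end{array}\right.\qquad\qquad\gs
$$
A solution is called variational if $\rho=\lm b(v)_+$ minimizes
\begin{equation}\label{free1}
F(\rho)=\frac1{2\lm}\ino\frac{\rho^2}{b}-\frac12\ino\rho\, G_a[\rho]
\end{equation}
among non-negative $\rho\in L^2(\om)$ of mass $I$. Here $G_a$ is the Green operator of $-\operatorname{div}(a\nabla\,\cdot\,)$. Minimizers exist and each of them gives a solution \cite{BeBr,Te2}. An axisymmetric equilibrium in a Tokamak with cross-section $\om\subset\{(r,z):r>0\}$ and linear profiles corresponds to the Grad--Shafranov weights
\begin{equation}\label{weights}
a=\frac1r,\qquad b=\beta r+\frac{1-\beta}{r}.
\end{equation}
The two terms of $b$ are the contributions of the pressure gradient and of the poloidal current. Our second main result is the following.

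\begin{theorem}\label{thm3}
Let $a,b$ be smooth and positive near a point $P\in\R^2$. Assume that $\sqrt{a/b}$ has a negative second derivative at $P$ along a line $\mathcal{L}$ through $P$. Then, for every $k\geq2$ and every neighbourhood of $P$, there exist
\begin{itemize}
\item[--] a convex domain $\om$ in that neighbourhood, symmetric about $\mathcal{L}$, whose boundary is analytic and has positive curvature,
\item[--] a number $\lm>0$ and pairwise disjoint strips $\Sigma_1,\dots,\Sigma_k$ orthogonal to $\mathcal{L}$,
\end{itemize}
such that the following holds for all $I>0$.
\begin{itemize}
\item[1.] For each non-empty $S\subset\{1,\dots,k\}$, problem $\gs$ has a solution with $\ga<0$ whose plasma is contained in $\bigcup_{i\in S}\Sigma_i$ and meets each of these strips.
\item[2.] For each $i$, problem $\gs$ has a variational solution whose plasma is contained in $\Sigma_i$.
\end{itemize}
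\end{theorem}

The proof shows that the first assertion persists under small changes of $\lm$ and of the convex domain. Hence uniqueness in all convex domains can hold only if $\sqrt{a/b}$ is a convex function. For the weights \eqref{weights} we have
$$
\frac{d^2}{dr^2}\sqrt{\frac ab}=\frac{\beta\,\big(2\beta r^2-(1-\beta)\big)}{(\beta r^2+1-\beta)^{5/2}}.
$$
If $0<\beta<1$, this is negative exactly where the pressure term carries less than one third of the current density. We therefore obtain the following.

\begin{corollary}\label{cor}
Let $0<\beta<1$, $0<r_0<\sqrt{\frac{1-\beta}{2\beta}}$ and $k\geq2$. Every neighbourhood of $(r_0,0)$ contains an analytic, strictly convex, up-down symmetric cross-section in which, for some $\lm>0$ and all $I>0$, the Grad--Shafranov problem $\gs$, \eqref{weights} has at least $2^k-1$ solutions and at least $k$ variational solutions. For one of the solutions the plasma has at least $k$ components.
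\end{corollary}

So an arbitrarily weak toroidal effect is enough to produce any number of equilibria in a convex cross-section. Multiple Grad--Shafranov equilibria have been observed numerically, for other profiles, in \cite{HF}. We stress that our cross-sections are thin. We also do not decide whether uniqueness holds for $p=1$ when $\sqrt{a/b}$ is convex, which includes $\beta\in\{0,1\}$ and the case $a=b=1$.

Let us describe the proofs. Theorem \ref{thm2} rests on a separation of scales: in a slender domain $\ls(\om,p)$ is much smaller than $\Lambda(\om,p+1)$. A concentrated density then beats the uniform one long before the uniform one feels the self-interaction. For Theorem \ref{thm3} we inscribe a polygon in the graph of the concave function $\sqrt{a/b}$, reflect it and flatten it. The resulting domain is convex, but for a suitable $\lm$ only the parts near its vertices can sustain a plasma, and the sides act as exponential barriers. A similar hidden neck underlies the vanishing of the fundamental gap for convex sets in hyperbolic space \cite{BCNSWW}. We count solutions by a combinatorial degree argument of the kind used in \cite{FZ}, and we make the $k$ wells tie by the Knaster--Kuratowski--Mazurkiewicz lemma.

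\section{\bf Proof of the main results}

We first treat the superlinear problem. We write $\Lambda=\Lambda(\om,p+1)$, $\ls=\ls(\om,p)$ and $\kappa=\frac{p+1}{p-1}$. By the Jensen, H\"older and Sobolev inequalities, every $\rho\in\cP$ satisfies
\begin{equation}\label{sob}
U(\rho)\geq1,\qquad 2E(\rho)\leq\Lambda^{-1}U(\rho)^{1+\frac1\kappa}.
\end{equation}
Equality holds in the second estimate if $\rho$ is a multiple of $w^p$, with $w>0$ an extremal for $\Lambda$.

Take $r=\frac{2N}{N+2}$ if $N\geq3$, and $r>1$ close to $1$ if $N=2$. Interpolation gives
$$
E(\rho)\leq C_\om\|\rho\|_r^2\leq C_\om\, U(\rho)^{2p(1-\frac1r)},\qquad 2p\Big(1-\frac1r\Big)<1.
$$
Hence $\ls>0$, and $J_\lm$ is coercive, locally uniformly in $\lm$. The function $\cJ$ is finite, concave, continuous and strictly decreasing, with
\begin{equation}\label{Jvalues}
\cJ(0)=\frac{p}{p+1},\qquad\cJ(\ls)=0.
\end{equation}
For a variational solution we multiply $\rho^{1/p}=(\al+\lm\psi)_+$ by $\rho$ and integrate. With $U=U(\rho)$ and $E=E(\rho)$ we get
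\begin{equation}\label{alpha}
\al=U-2\lm E=\frac{p+1}{p}\cJ(\lm)-\frac{\lm E}{q}=2\cJ(\lm)-\frac U\kappa.
\end{equation}
Finally, $E$ is weakly continuous on $L^{1+\frac1p}(\om)$. So, if $\lm_n\to\lm$, minimizers of $J_{\lm_n}$ converge weakly, along a subsequence, to a minimizer of $J_\lm$. By \eqref{alpha} the values $\al$ converge as well. We refer to this as the compactness of minimizers.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take variational solutions at $\lm_1<\lm_2$. Adding the two minimality inequalities gives $E_1\leq E_2$, so $\al_1>\al_2$ by \eqref{alpha}. We have $\al=1$ at $\lm=0$, and $\al<0$ at $\lm=\ls$ by \eqref{Jvalues} and \eqref{alpha}. By compactness, these signs persist for nearby $\lm$.

Let $\lm^{**}\in(0,\ls)$ be the supremum of those $\lm$ for which some variational solution has $\al>0$. The first assertion follows from the strict monotonicity of $\al$. Letting $\lm\to\lm^{**}$ from both sides, we find at $\lm^{**}$ a variational solution with $\al\geq0$ and one with $\al\leq0$. It remains to prove \eqref{minimax} and to characterize equality.

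For $\rho\in\cP$, the function $f_\rho(\lm)=\lm^\kappa J_\lm(\rho)$ has a unique maximum point $\lm=\frac{U}{2E}$, and
$$
\max f_\rho=\frac1{2\kappa}\left(\frac{U^{1+\frac1\kappa}}{2E}\right)^{\kappa}\geq\frac{\Lambda^\kappa}{2\kappa}.
$$
Equality holds for an extremal density $\rho_0$ in \eqref{sob}. Since $\lm^\kappa\cJ(\lm)\leq f_{\rho_0}(\lm)$, we obtain \eqref{minimax}.

If equality in \eqref{minimax} is attained at $\lm$, then $\rho_0$ minimizes $J_\lm$ and $\lm$ is the maximum point of $f_{\rho_0}$. Thus $\al=0$ by \eqref{alpha}. Conversely, if a minimizer $\rho$ of $J_\lm$ has $\al=0$, then $\lm=\frac U{2E}$, and so $\lm^\kappa\cJ(\lm)=\max f_\rho\geq\frac{\Lambda^\kappa}{2\kappa}$.
\end{proof}

The next lemma contains the separation of scales. Until the end of the proof of Theorem \ref{thm2}, constants depend only on $N$ and $p$.

\begin{lemma}\label{scales}
Set $\vartheta=\ls/\Lambda$. In every domain,
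$$
\ls\leq6\,\lm^{(1)}(\om)\,\fs^{-\frac1q},\qquad\vartheta^\kappa\leq C\fs^{-\frac1p}.
$$
\end{lemma}

\begin{proof}
We use Lieb's theorem \cite{Lieb}: for open sets $A,B\subset\R^N$,
$$
\inf_{y\in\R^N}\lm^{(1)}\big(A\cap(B+y)\big)\leq\lm^{(1)}(A)+\lm^{(1)}(B).
$$
A ball of volume $\fs^{-1}$ has first eigenvalue $\lm^{(1)}(\om)$. Hence there is an open set $\omega\subset\om$ with $|\omega|\leq\fs^{-1}$ and $\lm^{(1)}(\omega)\leq3\lm^{(1)}(\om)$. Let $\rho\in\cP$ be a first eigenfunction of $\omega$, extended by zero. By the maximum principle, $2E(\rho)\geq\|\rho\|_2^2/\lm^{(1)}(\omega)$. By the H\"older inequality,
$$
U(\rho)=\|\rho\|_1^{\frac1q}\int_\omega\rho^{1+\frac1p}\leq|\omega|^{\frac1q}\|\rho\|_2^2.
$$
The first estimate follows.

Next, let $t=\frac{N}{2\kappa}\in(0,1)$. The Gagliardo--Nirenberg inequality $\|w\|_{p+1}\leq C\|\nabla w\|_2^t\|w\|_2^{1-t}$ gives
$$
\Lambda\geq c\,\lm^{(1)}(\om)^{1-t}=c'\lm^{(1)}(\om)\,\fs^{-\frac1\kappa}.
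$$
Since $\frac1q-\frac1\kappa=\frac1{p\kappa}$, we obtain the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{scales} we may choose $\fs_0$ so that $2q\vartheta<1$. We set $T=\|G[1]\|_\infty$ and recall from \cite{vdBC} that, in every domain,
\begin{equation}\label{torsion}
1\leq T\lm^{(1)}(\om)\leq C_N.
\end{equation}

\emph{Step 1: variational solutions with $\al\geq0$.} For such a solution $\lm<\ls$, by Theorem \ref{thm1}. The last identity in \eqref{alpha} gives $U\leq2\kappa\cJ(0)=2q$. Then, by \eqref{sob},
$$
\al=U-2\lm E\geq U\big(1-\vartheta U^{\frac1\kappa}\big)\geq1-2q\vartheta>0.
$$
In view of Lemma \ref{scales}, this is the first alternative in assertion 1. In particular no variational solution has $\al=0$. By Theorem \ref{thm1}, both signs occur at $\lm^{**}$.

\emph{Step 2: variational solutions with $\al<0$.} Consider first one at $\lm=\lm^{**}$. Then $U<2\lm E\leq\vartheta U^{1+\frac1\kappa}$, so that
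$$
U>\vartheta^{-\kappa}\geq c\,\fs^{\frac1p}.
$$
By \eqref{alpha}, $\al\leq2-U/\kappa\leq-c'\fs^{1/p}$ if $\fs_0$ is large. The same bound holds for $\lm>\lm^{**}$, by the monotonicity of $\al$.

Still at $\lm=\lm^{**}$, we have $\lm\psi>|\al|$ on the plasma, while $\ino\psi=\ino\rho\, G[1]\leq T$. By Lemma \ref{scales} and \eqref{torsion}, the volume of the plasma is at most
$$
\frac{\ls T}{|\al|}\leq C\fs^{-\frac1q-\frac1p}=C\fs^{-1}.
$$
This completes assertion 1. For the same solution, the definition of $\ls$ gives
$$
\frac p{p+1}\geq\cJ(\lm^{**})\geq\frac p{p+1}\,U\left(1-\frac{\lm^{**}}{\ls}\right).
$$
Hence $1-\lm^{**}/\ls\leq U^{-1}\leq C\fs^{-1/p}$, which is assertion 2.

\emph{Step 3: a positive solution beyond the threshold.} By Lemma \ref{scales} and \eqref{torsion}, it suffices to prove assertion 3 for
$$
\lm^{**}\leq\lm\leq\frac1{epT}.
$$
For $\al\in[0,1]$, the map $\psi\mapsto G[(\al+\lm\psi)^p]$ sends $\{\psi\in C(\overline\om):0\leq\lm\psi\leq\frac1p\}$ into itself. Its Lipschitz constant is at most $\lm p(1+\frac1p)^{p-1}T<1$. The fixed point depends continuously on $\al$. Its mass $\ino(\al+\lm\psi)^p$ is $0$ for $\al=0$ and at least $1$ for $\al=1$. So $\prl$ has a solution $(\al_1,\psi_1)$ with $\al_1>0$ and
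\begin{equation}\label{stable}
\lm p\,\|\al_1+\lm\psi_1\|_\infty^{p-1}<T^{-1}\leq\lm^{(1)}(\om).
\end{equation}

\emph{Step 4: the third solution.} On $H^1_0(\om)$ we define
$$
\Phi_\al(\psi)=\frac\lm2\ino|\nabla\psi|^2-\frac1{p+1}\ino(\al+\lm\psi)_+^{p+1}+\al,\qquad\Phi=\max_{\al\in\R}\Phi_\al.
$$
The maximum is attained at the unique $\al(\psi)$ for which $\rho_\psi=(\al(\psi)+\lm\psi)_+^p$ has mass one. This number depends continuously on $\psi\in L^{p+1}(\om)$. Thus $\Phi$ is of class $C^1$, with $\Phi'(\psi)=\lm(-\Delta\psi-\rho_\psi)$, and its critical points are the solutions of $\prl$. By the Young inequality,
$$
\Phi(\psi)=\min_{\rho\in\cP}\left\{\frac\lm2\ino|\nabla\psi|^2-\lm\ino\rho\psi+\frac p{p+1}U(\rho)\right\}.
$$
It follows that variational solutions are global minimizers of $\Phi$, and that $\Phi(\psi)\geq\frac\lm4\ino|\nabla\psi|^2+\cJ(2\lm)$. Since $H^1_0(\om)$ embeds compactly in $L^{p+1}(\om)$, the Palais--Smale condition holds.

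By \eqref{stable}, $\psi_1$ is a non-degenerate local minimizer of the $C^2$ functional $\Phi_{\al_1}$. Moreover $\Phi\geq\Phi_{\al_1}$, with equality at $\psi_1$. So the infimum of $\Phi$ on any small sphere around $\psi_1$ exceeds $\Phi(\psi_1)$. Since $\lm\geq\lm^{**}$, there is also a global minimizer $\psi_2$ with $\al(\psi_2)<0$, and therefore $\psi_2\neq\psi_1$. The mountain pass theorem gives a critical point at a level above $\Phi(\psi_1)\geq\Phi(\psi_2)$.
\end{proof}

\bigskip

We now prepare the proof of Theorem \ref{thm3}. After a rigid motion, $\mathcal{L}$ is the $x$-axis of the $(x,z)$-plane. We fix a segment $[A,B]\times\{0\}$ in the given neighbourhood, on which
$$
\sg(x)=\sqrt{a(x,0)/b(x,0)}\qquad\mbox{satisfies}\qquad\sg''<0.
$$
Let $\sg_-$ and $\sg_+$ be the minimum and the maximum of $\sg$. We put
$$
d=\frac{B-A}{8(k+3)},\qquad x_i=A+8d(i+1)\quad(0\leq i\leq k+1),\qquad\dd(x)=\min_{1\leq i\leq k}|x-x_i|.
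$$
Let $\triangle=\{s\in[0,1]^k:\sum s_i=1\}$, and let $\eta\in(0,\frac14]$. For $s\in\triangle$, let $h_s$ be the continuous function on $[A,B]$ which vanishes outside $(x_0,x_{k+1})$, is affine between consecutive points $x_i$, and satisfies
$$
h_s(x_i)=(1+\eta s_i)\,\sg(x_i),\qquad1\leq i\leq k.
$$
Let $h$ be the function obtained for $\eta=0$. By strict concavity, $h<\sg$ except at $x_1,\dots,x_k$, and the slope of $h$ drops at each of these points. Also, $\sg-h\geq c|x-x_i|$ for $|x-x_i|\leq2d$, $1\leq i\leq k$. Therefore, for all small $\eta$,
\begin{gather}
h_s\mbox{ is concave on }[x_0,x_{k+1}],\qquad h\leq h_s\leq h+\eta\sg,\label{h1}\\
h_s\leq\sg\ \mbox{ on }[x_i-2d,x_i+2d]\quad\mbox{whenever }s_i=0.\label{h2}
\end{gather}

Let $0<\delta\leq\min\{\frac1{16},\frac{\sg_-}{4\sg_+}\}$. We call an open convex set $K\subset(A,B)\times\R$ \emph{$s$-admissible} if
$$
\{|z|<h_s(x)-\delta\sg(x)\}\subset K\subset\{|z|<h_s(x)+\delta\sg(x)\}.
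$$
Such a set contains $\{\dd(x)\leq2d,\ |z|<\sg_-/2\}$ and lies in $\{|z|\leq2\sg_+\}$. For small $\eps>0$ we shall take
\begin{equation}\label{choice}
\om=\{(x,\eps z):(x,z)\in K\},\qquad\lm=\frac{\mu^2}{\eps^2},\qquad\frac{\pi}{2(1-3\delta)}<\mu<\frac{\pi}{2(1-4\delta)},
\end{equation}
and $\Sigma_i=\{|x-x_i|<2d\}$. Notice that $\frac\pi2<\mu<\pi$.

We work in the dilated domain $D=\eps^{-1}\om=\{(X,Z):(\eps X,Z)\in K\}$, with
$$
L=-\operatorname{div}(a_\eps\nabla\,\cdot\,),\qquad a_\eps=a(\eps\,\cdot),\qquad b_\eps=b(\eps\,\cdot).
$$
From now on $G$ is the Green operator of $L$ in $D$. The dilation turns $\gs$ and \eqref{free1} into the same problems in $D$, with data $a_\eps,b_\eps,\mu^2,I$. We set $W_i=D\cap\eps^{-1}\Sigma_i$ and $W_S=\bigcup_{i\in S}W_i$. If $\ga<0$, then $u=1+v/|\ga|$ solves
\begin{equation}\label{equ}
Lu=\mu^2b_\eps(u-1)_+\ \mbox{ in }D,\qquad u\in H^1_0(D).
\end{equation}
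Conversely, for each non-zero solution of \eqref{equ} and each $I>0$, a positive multiple of $u-1$ has current $I$. Its plasma is $\{u>1\}$.

The next two lemmas control the growth of $u$ near the points $x_i$ and its decay away from them. In both, $K$ is $s$-admissible for some $s$, and $u\in H^1_0(D)\cap C(\overline D)$ is non-negative.

\begin{lemma}\label{harnack}
There is a constant $H$, independent of $\eta,\delta,s,K$ and of small $\eps$, with the following property. If $Lu=Vu$ with $0\leq V\leq\pi^2b_\eps$, then
$$
u(X,Z)\leq He^{H|X-x_i/\eps|}\,u(x_i/\eps,0)\qquad\mbox{whenever }|\eps X-x_i|\leq d,\ 1\leq i\leq k.
$$
\end{lemma}

\begin{proof}
For these $X$, the disk of radius $\sg_-/2$ centred at $Q=(X,0)$ lies in $D$. A chain of Harnack inequalities along the axis proves the estimate for $Z=0$. It remains to show that $u(X,Z)\leq Cu(Q)$.

Let $\mathcal B$ be the disk of radius $6\sg_+$ centred at $Q$. For $Y\in D\cap\mathcal B$ put $t(Y)=\dist(Y,\pa D)$. By convexity, $Y$ is joined to $Q$ by a Harnack chain of at most $C(1+|\log t(Y)|)$ disks. Hence $u(Y)\leq Ct(Y)^{-m}u(Q)$ for a fixed $m>0$. Again by convexity, $|\{Y\in D\cap\mathcal B:t(Y)<t\}|\leq Ct$. Therefore $\int_{D\cap\mathcal B}u^{\frac1{2m}}\leq Cu(Q)^{\frac1{2m}}$.

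The extension of $u$ by zero satisfies $Lu\leq\pi^2b_\eps u$ in $\mathcal B$. The local maximum principle, which holds with any positive exponent \cite[Theorem 4.1]{HL}, gives the claim.
\end{proof}

\begin{lemma}\label{barrier}
Let $\theta,\bar\mu>0$ with $\theta\bar\mu<\frac\pi2$. There are $\nu,C,\eps_0>0$, depending only on $\theta,\bar\mu,a,b,A,B$, with the following property. Let $\mathcal I\subset[A,B]$ be a non-empty finite union of closed intervals. Assume that $|z|\leq\theta\sg(x)$ for all $(x,z)\in K$ with $x\notin\mathcal I$. If $\eps<\eps_0$ and $Lu\leq\bar\mu^2b_\eps u$, then
$$
u(X,Z)\leq Ce^{-\nu\dist(\eps X,\mathcal I)/\eps}\sup_{D\cap\{\eps X\in\mathcal I\}}u\qquad\mbox{in }D.
$$
\end{lemma}

\begin{proof}
Fix $\omega\in(\bar\mu,\frac\pi{2\theta})$ and let $\nu^2=(\omega^2-\bar\mu^2)/(2\sg_+^2)$. Consider
$$
w_\pm=e^{\pm\nu X}\cos\frac{\omega Z}{\sg(\eps X)}.
$$
Where $|Z|\leq\theta\sg(\eps X)$, the cosine is at least $\cos(\omega\theta)>0$. Since $\nabla a_\eps=O(\eps)$ and $b_\eps/a_\eps=\sg(\eps X)^{-2}+O(\eps)$, in that region we have
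$$
Lw_\pm-\bar\mu^2b_\eps w_\pm=a_\eps w_\pm\left(\frac{\omega^2-\bar\mu^2}{\sg(\eps X)^2}-\nu^2+O(\eps)\right)>0.
$$
So $L-\bar\mu^2b_\eps$ satisfies the maximum principle in each component of $D\cap\{\eps X\notin\mathcal I\}$. The boundary of such a component consists of a part of $\pa D$, where $u=0$, and of at most two vertical segments lying over $\mathcal I$. We compare $u$ with a sum of multiples of $w_-$ and $w_+$, normalized on the left and on the right segment respectively. This proves the estimate.
\end{proof}

The order in which the parameters are chosen matters. For $0<t\leq d$ we define $m(t)\in(0,\frac14]$ by
$$
1-4m(t)=\max_{\dd(x)\geq t}\frac{h(x)}{\sg(x)}.
$$
The function $m$ is non-decreasing. If $\eta\leq m(t)$ and $4\delta\leq m(t)$, then $|z|\leq(1-2m(t))\sg(x)$ on $K\cap\{\dd\geq t\}$, and $\mu\leq\frac{\pi}{2(1-m(t))}$. By Lemma \ref{barrier}, any $u$ as above with $Lu\leq\mu^2b_\eps u$ then satisfies
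\begin{equation}\label{decay}
u(X,Z)\leq C(t)\,e^{-\nu(t)\,(\dd(\eps X)-t)_+/\eps}\sup_{D\cap\{\dd(\eps X)\leq t\}}u,
\end{equation}
where $C(t)$ and $\nu(t)>0$ do not depend on $\eta$ and $\delta$. We make the following choices.
\begin{itemize}
\item[(a)] We fix $\ell\in(0,d)$ with $H\ell<\nu(d)\,d$.
\item[(b)] We fix $\eta\leq m(\ell)$ so small that \eqref{h1} and \eqref{h2} hold.
\item[(c)] Let $M>1$ be the constant of Lemma \ref{bound} below, which does not depend on $\delta$. We fix $\delta$ so small that, in addition to the previous restriction,
\begin{equation}\label{delta}
4\delta\leq m(\ell),\qquad\delta\leq\frac\eta{2k},\qquad(1+\delta)\sqrt{1-M^{-1}}<1-4\delta.
\end{equation}
\item[(d)] Last, we take $\eps$ small, uniformly with respect to $s$, $K$ and $\mu$.
\end{itemize}

We shall use the rectangles
$$
R_i(\tau,T)=\{|X-x_i/\eps|<T,\ |Z|<\tau\sg(x_i)\}.
$$
If $\tau<1+\eta s_i-\delta$ with a fixed margin and $\eps$ is small, then $R=R_i(\tau,T)$ lies in $W_i$, at a distance from $\pa D$ which is bounded below. The first Dirichlet eigenvalue $\lm_R$ of $L\varphi=\lm_Rb_\eps\varphi$ in $R$ satisfies
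\begin{equation}\label{rect}
\lm_R\to\frac{\pi^2}{4\tau^2}+\frac{\pi^2\sg(x_i)^2}{4T^2}\qquad\mbox{as }\eps\to0.
\end{equation}

\begin{lemma}\label{bound}
There are $c>0$ and $M>1$, independent of $s,K,\mu$, of $\delta\leq\frac\eta{2k}$ and of small $\eps$, such that every variational solution with $I=1$ has $\ga\leq-c$ and $u\leq M$.
\end{lemma}

\begin{proof}
For any solution we have $v=\ga+G[\rho]$, and so $2F(\rho)=\int_D\rho\,(v-G[\rho])=\ga I$. Choose $i$ with $s_i\geq\frac1k$. By \eqref{rect}, for a fixed large $T$ the rectangle $R=R_i(1+\frac\eta{4k},T)\subset D$ has $\lm_R\leq\frac{\pi^2}4-c_1$, with $c_1>0$. Let $\varphi>0$ be its first eigenfunction, normalized by $\int_Rb_\eps\varphi=1$. Then $G[b_\eps\varphi]\geq\varphi/\lm_R$, and by the Schwarz inequality
$$
\ga\leq2F(b_\eps\varphi)\leq\Big(\frac1{\mu^2}-\frac1{\lm_R}\Big)\int_Rb_\eps\varphi^2\leq\Big(\frac4{\pi^2}-\frac1{\lm_R}\Big)\Big(\int_Rb_\eps\Big)^{-1}\leq-c.
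$$
Hence $w=(u-1)_+$ satisfies $\mu^2\int_Db_\eps w=|\ga|^{-1}\leq c^{-1}$. Its extension by zero satisfies $Lw\leq\pi^2b_\eps w$. The local maximum principle on unit disks now bounds $w$.
\end{proof}

Next we show that the wells $W_i$ decouple.

\begin{proposition}\label{decouple}
Let $\eps$ be small, let $S\subset\{1,\dots,k\}$, and let $u\in H^1_0(D)$ solve
\begin{equation}\label{trunc}
Lu=\mu^2b_\eps\one_{W_S}(u-1)_+.
\end{equation}
Then $u\leq\frac12$ outside $W_S$, so that $u$ solves \eqref{equ}. Moreover, for each $i$, either $\sup_{W_i}u\leq\frac12$ or $\sup_{W_i}u>1$.
\end{proposition}

\begin{proof}
The function $u$ is non-negative and continuous on $\overline D$, and $Lu=Vu$ with $0\leq V\leq\mu^2b_\eps$. Constants may now depend on $\delta$, but not on $\eps$.

Let $i\in S$. By \eqref{choice} and \eqref{rect}, for a fixed large $T$ the rectangle $R=R_i(1-2\delta,T)$ has $\lm_R\leq(1-2c)\mu^2$, with $c>0$. If $u\geq1/c$ in $R$, then $u$ is a positive solution of $Lu\geq(1-c)\mu^2b_\eps u$ there. This would force $\lm_R\geq(1-c)\mu^2$. So $\inf_Ru\leq1/c$, and $u(x_i/\eps,0)\leq C$ by the Harnack inequality. Lemma \ref{harnack} gives
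\begin{equation}\label{growth}
u\leq Ce^{H\ell/\eps}\quad\mbox{where }|\eps X-x_i|\leq\ell,\qquad i\in S.
\end{equation}

By \eqref{decay} with $t=d$, we have
\begin{equation}\label{outside}
u\leq Ce^{-\nu(d)d/\eps}\,\|u\|_\infty
\end{equation}
outside $W_1\cup\dots\cup W_k$. For $i\notin S$ we have $Lu=0$ in $W_i$, so \eqref{outside} holds there too. Thus it holds everywhere outside $W_S$.

Now \eqref{decay} with $t=\ell$, together with \eqref{growth} and \eqref{outside}, yields
$$
\|u\|_\infty\leq Ce^{H\ell/\eps}+Ce^{-\nu(d)d/\eps}\|u\|_\infty.
$$
For small $\eps$ we deduce that $\|u\|_\infty\leq Ce^{H\ell/\eps}$. By \eqref{outside} and the choice (a),
$$
u\leq Ce^{(H\ell-\nu(d)d)/\eps}\leq\tfrac12\qquad\mbox{outside }W_S.
$$
Finally, if $u\leq1$ in $W_i$, then $Lu=0$ there, and the maximum principle gives $u\leq\frac12$ in $W_i$.
\end{proof}

\begin{proposition}\label{count}
For small $\eps$ and every $S\subset\{1,\dots,k\}$, equation \eqref{equ} has a solution such that $\{u>1\}$ is contained in $W_S$ and meets $W_i$ for each $i\in S$.
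\end{proposition}

\begin{proof}
The solutions of \eqref{trunc} are the fixed points of the compact map
$$
\mathcal T_S(u)=G\big[\mu^2b_\eps\one_{W_S}(u-1)_+\big]
$$
on $C(\overline D)$. We claim that, on any sufficiently large ball $\mathcal B$ centred at $0$,
\begin{equation}\label{deg}
\deg(\mathrm{Id}-\mathcal T_S,\mathcal B,0)=\begin{cases}1&\mbox{if }S=\emptyset,\\0&\mbox{if }S\neq\emptyset.\end{cases}
\end{equation}

The first case is clear, so let $S\neq\emptyset$. Let $(\lm_S,\varphi)$, $\varphi>0$, be the first Dirichlet eigenpair of $L\varphi=\lm_Sb_\eps\one_{W_S}\varphi$ in $D$. Comparison with the rectangle in the previous proof gives $\lm_S<\mu^2$. Suppose that
$$
u=\mathcal T_S(u)+t\,G[\mu^2b_\eps\one_{W_S}],\qquad t\in[0,2].
$$
Testing with $\varphi$ and using $(u-1)_+\geq u-1$, we find
$$
0\leq(\mu^2-\lm_S)\int_{W_S}b_\eps u\varphi\leq\mu^2(1-t)\int_{W_S}b_\eps\varphi.
$$
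So there is no solution for $t=2$. The solutions are also bounded. Otherwise a sequence $u_n/\|u_n\|_\infty$ would converge uniformly to a function $w\geq0$ of norm one, with $w=G[\mu^2b_\eps\one_{W_S}w]$ and $w=0$ in $W_S$, which is impossible. Homotopy invariance proves \eqref{deg}.

Let $\mathcal U_S$ be the open set of those $u\in\mathcal B$ with $\sup_{W_i}u>\frac34$ for $i\in S$ and $\sup_{W_i}u<\frac34$ for $i\notin S$. These sets are pairwise disjoint. By Proposition \ref{decouple}, each fixed point of $\mathcal T_{S'}$ lies in $\mathcal U_S$ for some $S\subset S'$. Also, $\mathcal T_{S'}=\mathcal T_S$ on $\overline{\mathcal U_S}$ whenever $S\subset S'$. Hence $n_S=\deg(\mathrm{Id}-\mathcal T_S,\mathcal U_S,0)$ is well defined, and
$$
\sum_{S\subset S'}n_S=\deg(\mathrm{Id}-\mathcal T_{S'},\mathcal B,0)\qquad\mbox{for every }S'.
$$
By \eqref{deg} and induction on the cardinality, $n_S=(-1)^{|S|}\neq0$. So $\mathcal T_S$ has a fixed point in $\mathcal U_S$, and Proposition \ref{decouple} shows that it has the required properties.
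\end{proof}

We also need to locate the variational solutions.

\begin{proposition}\label{locate}
Let $K$ be $s$-admissible and let $\eps$ be small. The plasma of any variational solution is contained in a single $W_i$, and this index satisfies $s_i>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{bound} we have $\ga<0$ and $u\leq M$. By \eqref{decay} with $t=d$, the plasma lies in $W_1\cup\dots\cup W_k$.

Suppose that $s_i=0$. Since $(u-1)_+\leq(1-M^{-1})u$, we have $Lu\leq\bar\mu^2b_\eps u$ with
$$
\bar\mu=\frac{\pi\sqrt{1-M^{-1}}}{2(1-4\delta)}.
$$
By \eqref{h2} and \eqref{delta}, Lemma \ref{barrier} applies with $\theta=1+\delta$ and $\mathcal I=\bigcup_{1\leq j\leq k,\,j\neq i}[x_j-d,x_j+d]$. It gives $u<1$ in $W_i$ for small $\eps$.

It remains to see that the plasma is connected. This fact is classical \cite{BeBr}, and we include a proof. Suppose that there are two components, and let $v_1,v_2$ be the restrictions of $v$ to them, extended by zero. Choose $t>0$ so that, with $w=v_1-tv_2$, the function $\zeta=\mu^2b_\eps w$ has zero integral. Testing the equation with $v_1$ and $v_2$ gives $\int a_\eps|\nabla w|^2=\mu^2\int b_\eps w^2=\int\zeta w$.

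The densities $\rho+\tau\zeta$ are admissible for small $|\tau|$. Minimality therefore yields
$$
0\leq\int_D\frac{\zeta^2}{\mu^2b_\eps}-\int_D\zeta\, G[\zeta]=-\int_Da_\eps\big|\nabla(G[\zeta]-w)\big|^2.
$$
So $Lw=\mu^2b_\eps w$ in all of $D$. But $w$ vanishes near $\pa D$, because $\ga<0$. Unique continuation gives $w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $e_1,\dots,e_k$ be the vertices of $\triangle$. We approximate each polygon $\{|z|<h_{e_j}(x)\}$ by a convex domain, symmetric in $z$, with analytic boundary of positive curvature. For instance, one can apply the heat semigroup of the circle to its support function. After a small affine change in $x$, this domain has the form $\{x_0<x<x_{k+1},\ |z|<g_j(x)\}$, where
$$
|g_j-h_{e_j}|<\frac{\delta\sg}2,\qquad g_j''<0,\qquad g_j=f_j\sqrt{(x-x_0)(x_{k+1}-x)},
$$
and $f_j$ is positive and analytic on $[x_0,x_{k+1}]$. Since $h_s=\sum s_jh_{e_j}$, for every $s\in\triangle$ the domain
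$$
K_s=\Big\{x_0<x<x_{k+1},\ |z|<\sum_js_jg_j(x)\Big\}
$$
is $s$-admissible. It is symmetric, and its boundary is analytic with positive curvature.

Fix $\mu$ as in \eqref{choice} and a small $\eps$, and let $D_s$ be the corresponding dilated domains. By Proposition \ref{count}, assertion 1 holds for every $s$. For assertion 2 we may take $I=1$, by homogeneity. Set
$$
\mathcal C_i=\{s\in\triangle:\mbox{ some variational solution in }D_s\mbox{ has its plasma in }\eps^{-1}\Sigma_i\}.
$$

We check that $\mathcal C_i$ is closed. Let $s^n\in\mathcal C_i$ converge to $s$, and let $\rho_n,\ga_n$ belong to the corresponding minimizers. The domains lie in a fixed rectangle, so the numbers $\ga_n=2F(\rho_n)$ are bounded below. By Lemma \ref{bound}, the densities $\rho_n=|\ga_n|\mu^2b_\eps(u_n-1)_+$ are uniformly bounded. Along a subsequence they converge weakly in $L^2$ to a density $\rho$ of mass one, which vanishes a.e.\ outside $D_s\cap\eps^{-1}\Sigma_i$.

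The convex domains $D_{s^n}$ converge to $D_s$ in the Hausdorff distance, so their Green operators converge in the operator norm of $L^2$. Hence $F(\rho)\leq\liminf F(\rho_n)$, each functional being computed in its own domain. Any density with compact support in $D_s$ is a competitor in $D_{s^n}$ for large $n$. Such densities are dense among the competitors in $D_s$, so $\rho$ is a minimizer. Thus $s\in\mathcal C_i$.

By Proposition \ref{locate}, each $s\in\triangle$ belongs to some $\mathcal C_i$ with $s_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed subsets of $\triangle$ with this property have a common point $s$. For this $s$, the domain $\om=\eps D_s$ and the number $\lm=\mu^2/\eps^2$ satisfy both assertions.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thm3} with $P=(r_0,0)$ and $\mathcal L=\{z=0\}$.

\end{document}
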